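\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\scri}{\mathscr I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\dCI}{\dot{\mathcal C}^\infty}
\newcommand{\Hb}{H_{\mathrm b}}
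\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title[Sharp asymptotics of scalar waves]{Sharp compound asymptotics for scalar waves on long-range Lorentzian scattering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that forward waves on a non-trapping Lorentzian scattering manifold have a joint expansion at null and timelike infinity whenever the metric is polyhomogeneous, however slowly it approaches its limit. For smooth metrics, with an arbitrary mass function, the term of order $\ell\geq1$ at null infinity contains at most $\ell-1$ logarithms, and the mass adds none to the index set at timelike infinity. The previous bound, due to Baskin, Vasy and Wunsch for constant mass, was $2\ell$. In an appendix we show that $\ell-1$ cannot be improved by any choice of coordinates and normalization.
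\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how many logarithms are needed to describe a scalar wave at null infinity on a long-range Lorentzian scattering manifold. We also extend the description to metrics that decay at an arbitrarily slow power rate. These spacetimes were introduced by Baskin, Vasy and Wunsch \cite{BVW1}. They are interiors of compact $n$-manifolds $M$ modeled on radially compactified Minkowski space. We write $\rho$ for a boundary defining function, $S_+\subset\pa M$ for the future light cone at infinity, and $C_+$ for the cap that it bounds. Null infinity, $\scri^+$, is obtained by resolving $S_+$.

In \cite[Theorem 1.1]{BVW2} the same authors treat metrics that are smooth on $M$ and in which one coefficient of order $\rho$, the mass $m$, is constant on $S_+$. They show that forward solutions are jointly polyhomogeneous at $\scri^+$ and $C_+$. For $m\neq0$ their expansion at $\scri^+$ has terms $\rho^\ell(\log\rho)^\alpha$ with $\alpha\leq2\ell$. At $C_+$, the $j$th shift of a resonance carries up to $j$ more logarithms than in their massless index set $\cE^0_{\rm res}$.

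We keep their hypotheses on the boundary value of the metric, and their non-trapping hypothesis. The rest of the metric may be any polyhomogeneous tensor vanishing at $\pa M$. Thus $m$ may vary and change sign, and there may be terms of size $\rho^\epsilon$ for any $\epsilon>0$. The definitions are in Section~\ref{sec:geom}, and a fuller statement of the following theorem is in Section~\ref{sec:blowup}.

\begin{theorem}\label{main}
Let $(M,g)$ be a non-trapping polyhomogeneous Lorentzian scattering manifold of dimension $n\geq3$. Near $S_+$ there are coordinates $(\rho,s,y)$, $y\in S_+$, and a function $r$ with $\rho r\to1$ at $\scri^+$, with the following property. Every tempered forward solution of $\Box_gu=f\in\dCI(M)$ has a joint polyhomogeneous expansion
\begin{equation}\label{expansion}
u\sim r^{-\frac{n-2}2}\sum_{(z,k)\in\cE_+}\ \sum_{(\ell,\alpha)\in\cE_\scri}
a_{zk\ell\alpha}(y)\,s^{-z}(\log s)^k\,(s\rho)^\ell(\log s\rho)^\alpha
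\end{equation}
as $s\to\infty$ and $s\rho\to0$. The index sets are given by \eqref{Escri} and \eqref{Eplus}. If the metric is smooth on $M$, then
\[
\cE_\scri=\{(\ell,\alpha)\in\NN^2:\alpha\leq\max(\ell-1,0)\},\qquad \cE_+=\cE^0_{\rm res},
\]
whatever the mass function $m$. If moreover $m\equiv0$, one may take $\alpha=0$.
\end{theorem}

In all cases $r^{(n-2)/2}u$ is $C^1$ up to the interior of $\scri^+$. In particular Friedlander's radiation field \cite{Fr} exists for every positive decay rate of the metric.

One would like to remove the remaining logarithms as well. This is impossible, even along a single curve and with a free choice of parameter and prefactor.

\begin{theorem}\label{sharp}
For each $n\geq4$ there are a smooth non-trapping Lorentzian scattering metric of constant mass on compactified $\RR^n$, and a point $\mathfrak p$ in the interior of $\scri^+$, with the following property. Let $\Gamma:(0,1)\to\RR^n$ and $\Omega:(0,1)\to\CC$ satisfy
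\[
\Gamma(\lambda)\to\mathfrak p,\qquad \rho(\Gamma(\lambda))/\lambda\to1,\qquad\Omega(\lambda)\to1\qquad(\lambda\to0).
\]
Let $E\subset\NN\times\NN$ be an index set such that every forward solution $u$ with $\Box_gu\in\dCI(M)$ has an expansion
\[
\Omega(\lambda)\,\big(\rho^{-\frac{n-2}2}u\big)(\Gamma(\lambda))\sim\sum_{(\ell,\alpha)\in E}c_{\ell\alpha}\lambda^\ell(\log\lambda)^\alpha .
\]
Then $(\ell,\ell-1)\in E$ for $\ell=2$ and for infinitely many other $\ell$.
\end{theorem}

Our coordinates are of Bondi--Sachs type \cite{BBM,Sa}. To infinite order at $\scri^+$, the level sets of $s$ are null and $y$ is constant on their generators; $r$ is the areal radius. Theorem~\ref{main} is consistent with the nonzero $\rho\log^2\rho$ term found for the Kerr metric in \cite[Appendix B]{BVW2}. The coefficient of that term is a multiple of the $s$-derivative of the leading term, so a change of $s$ absorbs it.

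Polyhomogeneous Bondi expansions were studied by Chru\'sciel, MacCallum and Singleton \cite{CMS}. Polyhomogeneity of waves along null infinity is proved in other settings by Chru\'sciel and Lengard \cite{CL} and by Kadar and Kehrberger \cite{KK}, who also construct null coordinates from transport equations. Hintz and Vasy obtain joint expansions for small vacuum perturbations of Minkowski space \cite{HV1}, and conormal estimates for a general class of metrics already given in coordinates adapted to $\scri^+$ \cite{HV2}. Our energy estimate and our iteration at $\scri^+$ follow their approach. Their metrics may carry gravitational radiation, which ours do not. On the other hand, our metrics may displace the light cones by a power of $r$, and the geometry of $C_+$ need not be close to hyperbolic space. We make no claim that every element of $\cE_+$ occurs.

\subsection{Notation}
We take $0\in\NN$ and $\Box_g=\dv\operatorname{grad}$. Functions in $\dCI$ are smooth and vanish to infinite order at the boundary. A \emph{b-derivative} of a function is the result of applying finitely many (possibly no) smooth vector fields tangent to the boundary. The spaces $\Hb^{k,l}=\rho^l\Hb^k$ are the b-Sobolev spaces relative to a b-density \cite{Me}. We write $\rho^z$ where \cite{BVW2} has $\rho^{\imath\sigma}$.

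\subsection{Sketch of proof}

\subsubsection*{A rough expansion}
Propagation of singularities shows that $u$ is conormal away from $S_+$. The resolvent estimates of \cite{BVW1} then give an expansion on $M$ with index set $\cE_+$ and distributional coefficients.

\subsubsection*{The blow-up}
We solve the eikonal equation formally in powers of a defining function $x$ of $\scri^+$, and of $\log x$. In \cite{BVW2} the coordinates are corrected by a multiple of $\rho\log\rho$, which is singular along all of $\pa M$. Our corrections add no singularity at $C_+$. The wave operator becomes $2TW+xQ$, with $T$ and $W$ commuting vector fields. For smooth metrics the coefficients of $Q$ have at most one logarithm per power of $x$. The factor $x$ in front of $Q$ then accounts for the bound $\ell-1$.

\subsubsection*{Full asymptotics}
An energy estimate gives conormality up to $\scri^+$, and integration along $T$ gives the expansion there. The rough expansion yields an expansion at $C_+$ that loses powers of $x$. Interpolation between the two expansions removes the loss.

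\section{Index sets and polyhomogeneity}\label{sec:index}

An \emph{index set} is a set $E\subset\CC\times\NN$ that is finite in each region $\Re z\leq A$, and is closed under $(z,k)\mapsto(z+1,k)$ and under lowering $k$. The pair $(z,k)$ stands for a term $x^z(\log x)^k$. Sums of index sets are taken elementwise, $E+1=E+\{(1,0)\}$, and
\[
E\,\overline\cup\,F=E\cup F\cup\{(z,j+k+1):(z,j)\in E,\ (z,k)\in F\}.
\]
Set
\[
\Pi^E_A(D)=\prod_{(z,k)\in E,\ \Re z\leq A}(D-z).
\]
Suppose $A$ is not the real part of an exponent of $E$. Solving an ordinary differential equation shows that $F$ has an expansion with index set $E$ and conormal remainder of order $x^A$ exactly when $\Pi_A^E(x\pa_x)F$ is conormal of order $x^A$. At a corner we use the following criterion \cite[Proposition 2.1]{BVW2}.

\begin{proposition}[Mazzeo, Melrose]\label{MM}
Let $F$ be conormal near a corner $x_1=x_2=0$. Suppose there is $c\in\RR$ such that, for $i=1,2$, every $B$, and $A$ large enough, all b-derivatives of $\Pi_A^{E_i}(x_i\pa_{x_i})F$ are $O(x_i^Bx_{3-i}^c)$. Then $F$ is polyhomogeneous with index sets $(E_1,E_2)$.
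\end{proposition}

Call $E$ \emph{multiplicative} if $(0,0)\in E$, all other elements have $\Re z>0$, and $E+E=E$. Polyhomogeneous functions with given multiplicative index sets form a ring of continuous functions. By Taylor's formula this ring is closed under substitution: if an element depends smoothly on real parameters, we may replace the parameters by real elements of the ring.

We fix a multiplicative index set $\cF$, which will be that of the metric. Put $\cF'=\cF\setminus\{(0,0)\}$, and fix $\epsilon>0$ with $\Re z>\epsilon$ on $\cF'$. Let $\kappa$ be the largest integer with $(1,\kappa)\in\cF$. Let $\cG$ be the smallest multiplicative index set containing $\cF$ and $(1,\kappa+1)$, and define
\begin{equation}\label{Escri}
\cE_\scri=\{(0,0)\}\cup(\cG+1).
\end{equation}
In the smooth case, $\cF=\NN\times\{0\}$, we have $\cG=\{(\ell,\alpha)\in\NN^2:\alpha\leq\ell\}$. Then $\cE_\scri$ is the set displayed in Theorem~\ref{main}.

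\section{Long-range scattering geometry}\label{sec:geom}

Let $M$ be a compact manifold of dimension $n\geq3$ with boundary $X$, and fix a collar $[0,1)_\rho\times X$.

\begin{definition}
A metric $g$ on $M^\circ$ is a \emph{Lorentzian scattering metric with index set $\cF$} if $\hat g=\rho^2g$ has signature $(+,-,\dots,-)$ on ${}^{\rm b}TM$, its coefficients are polyhomogeneous with index set $\cF$, and there is $v\in\mathcal C^\infty(X)$ such that:
\begin{enumerate}
\item on $X$, $\hat g(\rho\pa_\rho,\rho\pa_\rho)$ has the sign of $v$;
\item near $S=\{v=0\}\subset X$,
\[
\hat g|_X=v\frac{d\rho^2}{\rho^2}-2\vartheta\,\frac{d\rho}\rho-\tilde g .
\]
Here $\vartheta=\frac12dv+O(v)$ is a one-form on $X$, and $\tilde g$ is a symmetric tensor on $X$ whose restriction $h_0$ to $TS$ is positive definite.
\end{enumerate}
We call $g$ \emph{smooth} if $\cF=\NN\times\{0\}$.
\end{definition}

This is \cite[Definition 3.1]{BVW2} with every condition off the boundary removed. The global definitions are those of \cite[Section 3]{BVW2}. Let $G$ be the dual metric of $\hat g$.

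\begin{definition}
The metric is \emph{non-trapping} if the following hold.
\begin{enumerate}
\item $S=S_+\sqcup S_-$ and $\{v>0\}=C_+\sqcup C_-$, with $S_\pm=\pa C_\pm$.
\item Every null bicharacteristic of $G$ in ${}^{\rm b}S^*M$, apart from the stationary ones $\pm dv$ over $S$, projects to a curve that tends to $S_+$ at one end and to $S_-$ at the other.
\end{enumerate}
We put $C_0=\{v<0\}\subset X$. A tempered solution of $\Box_gu=f$ is \emph{forward} if it agrees near $\overline{C_-}$ with an element of $\dCI(M)$.
\end{definition}

Fix product coordinates $(v,y)$ on $X$ near $S_+$. Inverting $\hat g|_X$ gives
\[
G(dv,dv)=-4v+O(v^2),\qquad G(dv,\tfrac{d\rho}\rho)=-2+O(v),\qquad G(dv,dy)=O(v)
\]
on $X$. Hence for $\nu=dv-\xi\frac{d\rho}\rho-\eta$, with $\eta\in T^*S_+$,
\begin{equation}\label{G}
G(\nu,\nu)=4\big(\xi-v-\cN(\rho,v,y,\xi,\eta)\big),\qquad \cN|_{\rho=0}=O(v^2+\xi^2+|\eta|^2).
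\end{equation}
The function $\cN$ has index set $\cF$ in $\rho$ and is smooth in the other variables. For smooth $g$ we define the \emph{mass function} $m\in\mathcal C^\infty(S_+)$ by
\begin{equation}\label{mass}
\cN=-m(y)\rho+O(\rho^2+v^2+\xi^2+|\eta|^2).
\end{equation}
For the metrics of \cite{BVW2} this is their constant $m$.

From now on $u$ is as in Theorem~\ref{main}. Put
\[
w=\rho^{-\frac{n-2}2}u,\qquad L=\rho^{-\frac{n+2}2}\Box_g\,\rho^{\frac{n-2}2}.
\]
Then $Lw\in\dCI(M)$, and $L-\Box_{\hat g}$ is multiplication by a function with index set $\cF$. We fix $k_0$ and $l$ with $w\in\Hb^{-k_0,l}(M)$. Let $L_0$ be the dilation-invariant operator obtained by freezing the coefficients of $L$ at $\rho=0$. The coefficients of $L-L_0$ have index set $\cF'$.

\section{Propagation of b-regularity}

\begin{proposition}\label{away}
The function $w$ is smooth in $M^\circ$. Near each compact subset of $X\setminus S_+$, all its b-derivatives are $O(\rho^l)$. Near each compact subset of $C_0$ they are $O(\rho^\infty)$.
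\end{proposition}

\begin{proof}
Every null bicharacteristic over $M^\circ$ reaches a neighborhood of $S_-$ in which $w$ is smooth. So the first claim follows from propagation of singularities \cite{Ho}.

Put $t=-\log\rho$. Let $\cK\subset X\setminus S_+$ be compact, and let $O\subset X$ be a neighborhood of $\overline{C_-}$ over which $w$ decays rapidly. Each nonzero covector over $[0,1]_t\times\cK$ is either elliptic for $L_0$ or joined by a bicharacteristic segment of $L_0$ to a covector over $\RR\times O$. The resulting elliptic and propagation estimates hold uniformly for operators with real principal symbol that are $\mathcal C^\infty$-close to $L_0$ on a fixed compact set; see \cite[Section 2.7]{V2}. The translates of $L$ by $t\mapsto t+j$ converge to $L_0$ in this sense. Thus for every $k$ and all large $j$,
\[
\|w\|_{H^k([j,j+1]\times\cK)}\leq C\big(\|w\|_{H^k(I_j\times O)}+\|Lw\|_{H^{k-1}(I_j\times X)}+\|w\|_{H^{-k_0}(I_j\times X)}\big),
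\]
where $I_j=[j-j_0,j+j_0]$, and $C$ and $j_0$ do not depend on $j$. The right side is $O(e^{-lj})$. Sobolev embedding gives the second claim.

Over $C_0$ the vector $\rho\pa_\rho$ is spacelike, so $G$ restricts to a Lorentzian form on $T^*C_0$. With $\sqrt{-v}$ as defining function, this form is smooth up to $S$, and $S$ is spacelike. Its null bicharacteristics are those of $G$ on which the conserved momentum dual to $\rho\pa_\rho$ vanishes. They therefore run between $S_-$ and $S_+$. By Geroch's theorem \cite{Ge}, in the form given in \cite[Section 1]{V1}, there is a proper function $\mathsf t:C_0\to(-1,1)$ with timelike differential that tends to $\pm1$ at $S_\pm$.

Choose $\mathsf t_0$ with $\{\mathsf t\leq\mathsf t_0\}\subset O$, and let $\mathsf t_1<1$. On $\{\mathsf t_0\leq\mathsf t\leq\mathsf t_1,\ t\gg1\}$ the operator $L$ is uniformly strictly hyperbolic with respect to $\mathsf t$, and all derivatives of its coefficients are bounded. By finite propagation speed and the energy estimate, the Sobolev norms of $w$ over $t\in[j,j+1]$ are controlled by those of $Lw$, and of the Cauchy data at $\mathsf t=\mathsf t_0$, over $|t-j|\leq C$. These decay faster than any exponential in $j$.
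\end{proof}

After changing $w$ by an element of $\dCI(M)$, we may assume that it is supported in the collar, over a compact subset of $X\setminus\overline{C_-}$.

\section{Resonances and a rough expansion}

The operators $P(z)=\rho^{-z}L_0\rho^z$ act on $X$ and depend only on $\hat g|_X$. We use the following result of Baskin, Vasy and Wunsch, which rests on \cite{V2} and involves only the bicharacteristics over $X$.

\begin{proposition}[{\cite[Propositions 5.1 and 5.2]{BVW1}}]\label{resolvent}
There is a meromorphic family $P(z)^{-1}$, defined on distributions $a$ on $X$ that vanish near $\overline{C_-}$, with $P(z)^{-1}P(z)a=a$. It has finitely many poles in each strip $A\leq\Re z\leq B$. Given such a strip, $k\in\RR$, and a compact set $\cK\subset X\setminus\overline{C_-}$, there are $k'$ and $C$ such that
\[
\|P(z)^{-1}a\|_{H^{k'}}\leq C|z|^C\|a\|_{H^k},\qquad\operatorname{supp}a\subset\cK,
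\]
for $z$ in the strip with $|\Im z|\geq C$.
\end{proposition}

The cited statements use Sobolev spaces whose order is monotone along the bicharacteristics of $P(z)$, above $\frac12-\Re z$ at $S_-$, and below that value at $S_+$. To get the form above, let the order fall to a very negative constant within a thin layer of $C_0$ next to $S_-$, where $v$ is monotone along the flow. Then compare semiclassical norms with ordinary ones.

Let $\cE_0$ consist of the pairs $(z,k)$ such that $\Re z\geq l$ and $P(z)^{-1}$ has a pole of order greater than $k$ at $z$. Let $\cE_+$ be the smallest index set with
\begin{equation}\label{Eplus}
\cE_+\supset\cE_0\,\overline\cup\,(\cE_++\cF').
\end{equation}
It is constructed by induction on $\Re z$, and it satisfies $\cE_++\cF=\cE_+$. For smooth metrics it is $\cE_0\,\overline\cup\,(\cE_0+1)\,\overline\cup\cdots$, which is the set $\cE^0_{\rm res}$ of \cite{BVW2}.

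\begin{lemma}\label{rough}
There are distributions $a_{zk}$ on $X$ such that, near $X$ and for every $N$,
\begin{equation}\label{roughexp}
w-\sum_{(z,k)\in\cE_+,\ \Re z\leq N}\rho^z(\log\rho)^ka_{zk}\in\Hb^{-\infty,N}(M).
\end{equation}
\end{lemma}

\begin{proof}
This is the Mellin iteration of \cite{BVW1,BVW2}, with no account kept of regularity. The claim is trivial for $N<l$. Suppose it holds for $N$. Then $L_0w=Lw-(L-L_0)w$ has an expansion of the same kind to order $N+\epsilon$, with index set $\cE_++\cF'$.

Let $\hat w(z)=\int\rho^{-z}w\,\frac{d\rho}\rho$, which is holomorphic for $\Re z<l$. It follows that $P(z)\hat w(z)$ continues meromorphically to $\Re z<N+\epsilon$, with poles described by $\cE_++\cF'$. The continuation is supported in a fixed compact subset of $X\setminus\overline{C_-}$. In closed strips, away from the poles, it is polynomially bounded in some $H^k(X)$. By Proposition~\ref{resolvent} and \eqref{Eplus}, $\hat w$ has a polynomially bounded continuation with poles described by $\cE_+$. Shifting the contour in the inversion formula gives \eqref{roughexp} to order $N+\epsilon/2$.
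\end{proof}

\section{The radiation field blow-up}\label{sec:blowup}

\subsection{The model space}
Let $K$ be large and $\delta$ small; they are chosen below, in this order. Put $\varpi=(s^2+K^2)^{-1/2}$. Let $\overline\RR$ be the compactification of $\RR_s$ with defining function $\varpi$, and set
\[
U=[0,\delta]_x\times\overline\RR_s\times S_+,\qquad\scri^+=\{x=0\},\qquad\rho=x\varpi .
\]
We write $U^\circ=\{\rho>0\}$, and do not count $x=\delta$ as a boundary face. Define $t=-\log\rho$, and define $\tau$ by $s=K\sinh\tau$, so that $x=Ke^{-t}\cosh\tau$. The b-vector fields on $U$ are spanned by the vector fields on $S_+$ together with
\[
W=x\pa_x,\qquad T=\varpi^{-1}\pa_s+s\varpi\,x\pa_x .
\]
In the coordinates $(t,\tau,y)$ these are $W=-\pa_t$ and $T=\pa_\tau$. In particular $[T,W]=0$ and $T\rho=0$.

Let $\cA$ be the ring of polyhomogeneous functions on $U$ with index set $\cG$ at $x=0$ and $\cF$ at $s=\pm\infty$. Put
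\[
\cI=\{a\in\cA:a|_{x=0}=0\},\qquad\cB=\{a\in\cA:Ta\in x\cA\}.
\]
Elements of $\cI$ are $O(x^\epsilon)$. The ring $\cB$ contains the functions of $\rho$ with index set $\cF$. It is closed under $W$, under $\pa_y$, and, by the chain rule, under substitution. We write $\equiv$ for equality modulo elements of $\cA$ that vanish to infinite order at $x=0$. Expansions at $x=0$ are written $F\sim\sum x^zF_z$, with $F_z$ a polynomial in $\log x$.

\begin{lemma}\label{transport}
Let $F$ be polyhomogeneous on $U$, possibly vector-valued, with index set $\cF$ at $s=\pm\infty$. Assume that its expansion at $x=0$ consists of a term $F|_{x=0}$ and terms with $\Re z>0$. Suppose that $WF=DF+H$, where $D$ is a b-differential operator with coefficients in $\cI$, and $H\in x\cA$. Then $F\in\cA$. If $F|_{x=0}=0$, then $F\in x\cA$.
\end{lemma}

\begin{proof}
We have $(z+\pa_{\log x})F_z=(DF)_z+H_z$, and $(DF)_z$ involves only those $F_{z'}$ with $\Re z'\leq\Re z-\epsilon$. For $z\neq0$ the operator $z+\pa_{\log x}$ is a degree-preserving bijection on polynomials. Since $\cG+\cG=\cG$, both claims follow by induction on $\Re z$.
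\end{proof}

\subsection{Null coordinates}
For each fixed $s$ we look for a null hypersurface $v=\Phi(x,s,y)$, where $x=\rho/\varpi$. Its conormal is
\[
\nu=dv-(W\Phi)\frac{d\rho}\rho-d_y\Phi .
\]
By \eqref{G}, $G(\nu,\nu)\equiv0$ if and only if
\begin{equation}\label{eikonal}
(W-1)\Phi\equiv\cN(\rho,\Phi,y,W\Phi,d_y\Phi).
\end{equation}

\begin{lemma}\label{Phi}
If $K$ is large, \eqref{eikonal} has a real solution $\Phi\in\cI\cap\cB$ such that $J=x^{-1}T\Phi$ is at least $\frac12$ on $\scri^+$.
\end{lemma}

\begin{proof}
Insert a series $\sum_{\Re z>0}x^z\Phi_z$ in \eqref{eikonal}, and expand $\cN$ at $\rho=v=\xi=\eta=0$. This gives
\[
(z-1+\pa_{\log x})\Phi_z=\cN_z .
\]
By \eqref{G}, each monomial of $\cN$ either vanishes at $\rho=0$ or is at least quadratic in $(v,\xi,\eta)$. So $\cN_z$ involves only those $\Phi_{z'}$ with $\Re z'\leq\Re z-\epsilon$.

For $z\neq1$ there is a unique polynomial solution, and it has the degree of $\cN_z$. In particular the terms with $\Re z<1$ have indices in $\cF$, so $\deg\cN_1\leq\kappa$. For $z=1$ we choose the solution whose constant term in $\log x$ is $s\varpi$. It has degree at most $\kappa+1$. By induction all indices lie in $\cG$, and all coefficients have index set $\cF$ at $s=\pm\infty$. The series is real by uniqueness. Borel summation gives a solution $\Phi\in\cI$.

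To compute $T\Phi$, substitute $x=\rho/\varpi$ and write the series as $\sum\rho^z\tilde\Phi_z$, with $\tilde\Phi_z$ polynomial in $\log\rho$. The recursion for the $\tilde\Phi_z$ involves neither $s$ nor $K$. Hence $\tilde\Phi_z$ is independent of $s$ and $K$ when $\Re z\leq1$ and $z\neq1$. Our normalization gives
\[
\tilde\Phi_1=s+p(\log\rho,y)-p(\log\varpi,y),
\]
where $p$ is a polynomial in its first argument and is independent of $s$ and $K$. At fixed $\rho$ we have $T=\varpi^{-1}\pa_s$. So the expansion of $J$ consists of
\[
J|_{x=0}=1+s\varpi^2p'(\log\varpi,y)
\]
and terms with $\Re z>0$. Since $|s|\varpi^2\leq\varpi\leq1/K$, this is at least $\frac12$ for large $K$.

Finally apply $T$ to \eqref{eikonal}. As $T\rho=0$,
\[
WJ\equiv(\pa_v\cN)J+(\pa_\xi\cN)(W+1)J+(\pa_\eta\cN)\cdot d_yJ .
\]
The coefficients lie in $\cI$, so Lemma~\ref{transport} gives $J\in\cA$.
\end{proof}

\begin{remark}\label{massless}
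For smooth $g$, \eqref{mass} gives $\Phi=\rho s-m\rho\log x+O(x^2\log^2x)$. Thus the lapse function $v/\rho+m\log\rho$ of \cite{BVW2} equals $s+m\log\varpi$ on $\scri^+$. If $m\equiv0$, then $\Phi$ contains no logarithms, and $\cG$ may be replaced by $\cF$ throughout the paper.
\end{remark}

Next we straighten the generators. On the hypersurfaces $v=\Phi$ put
\[
\Xi(x,s,y)=\sum_j\frac{G(\nu,dy_j)}{G(\nu,d\rho/\rho)}\,\pa_{y_j}.
\]
The denominator is $-2$ at $x=0$, and the coefficients of $\Xi$ lie in $\cI\cap\cB$. We solve
\[
WY\equiv\Xi(x,s,Y),\qquad Y|_{x=0}=y .
\]
Write $Y=\exp_y\upsilon$, using the metric $h_0$. The equation becomes $W\upsilon\equiv\tilde\Xi(x,s,y,\upsilon)$, where $\tilde\Xi\in\cI\cap\cB$ depends smoothly on $\upsilon$. A recursion as in Lemma~\ref{Phi}, now with no exceptional exponent, gives a solution $\upsilon\in\cI$. Applying $T$ gives
\[
W(T\upsilon)\equiv(\pa_\upsilon\tilde\Xi)\,T\upsilon+(T\tilde\Xi)(x,s,y,\upsilon).
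\]
The last term lies in $x\cA$, and $T\upsilon$ vanishes at $x=0$. By Lemma~\ref{transport}, $\upsilon\in\cB$.

We now define the blow-down map $\beta:U\to M$. In the coordinates $(\rho,v,y)$ on $M$,
\[
\beta(x,s,y)=(x\varpi,V,Y),\qquad V=\Phi(x,s,Y)\in\cI\cap\cB .
\]

\begin{lemma}\label{chart}
Let $\delta$ be small. Then $\beta$ maps $U\setminus\scri^+$ bijectively onto $\mathcal O\setminus S_+$, where $\mathcal O$ is a neighborhood of $S_+$. At $s=\pm\infty$ we have $\pm V\geq x/4$. The frames $(W,x^{-1}T,\pa_y)$ on $U$ and $(\rho\pa_\rho,\pa_v,\pa_y)$ on $M$ are related by an invertible matrix over $\cA$.
\end{lemma}

\begin{proof}
For small $\delta$ we have $J\geq\frac14$, and each $Y(x,s,\cdot)$ is a diffeomorphism of $S_+$. So for the first two claims we may consider the map $(x\varpi,\Phi,y)$ instead.

For fixed $\rho>0$ and $y$, the variable $\tau$ ranges over an interval, on which $\pa_\tau\Phi=xJ>0$. At $s=\pm\infty$ we have $T=\pm x\pa_x$, so $\pm\pa_x\Phi\geq\frac14$. This proves injectivity and the bound on $V$. As $\rho\to0$, the values of $\Phi$ at the ends of the interval tend to $\Phi(\delta,\pm\infty,y)$. Hence the image contains a punctured neighborhood of $S_+$.

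The matrix has entries in $\cA$ because $V,Y\in\cB$. At $x=0$ it sends $W$ to $\rho\pa_\rho$, $\pa_y$ to $\pa_y$, and $x^{-1}T$ to $J\pa_v$ modulo $\pa_y$. It is therefore invertible for small $\delta$.
\end{proof}

For smooth $g$, the map $\beta$ is a diffeomorphism off $\scri^+$, up to and including $s=\pm\infty$. The smooth structure of $M$ is then changed only at $S_+$.

\subsection{The wave operator}
Pull $\hat g$ back to $U$, and set $h_{ij}=-\hat g(\pa_{y_i},\pa_{y_j})$. Then $h_{ij}\in\cB$, and $h=h_0$ at $x=0$. Define
\[
\gamma=\Big(\frac{\det h}{\det h_0}\Big)^{1/4}\in\cB,\qquad r=\rho^{-1}\gamma^{2/(n-2)}.
\]

\begin{proposition}\label{normalform}
There is a positive $\mu\in\cA$ such that, on $U$,
\[
\cP:=-x\mu\,\gamma L\gamma^{-1}=2TW+xQ .
\]
Here $Q$ is a real second order b-differential operator with coefficients in $\cA$. Its coefficients of $\pa_{y_i}\pa_{y_j}$ form a positive definite matrix.
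\end{proposition}

\begin{proof}
Compare $\beta_*W$ with the vector $G(\nu,\cdot)/G(\nu,d\rho/\rho)$. Both pair to $1$ with $d\rho/\rho$. Modulo $\equiv$, both are annihilated by $\nu$, and they have the same $\pa_y$ components by the equation for $Y$. Hence
\[
\hat g(\beta_*W,\cdot)\equiv\nu/G(\nu,d\rho/\rho).
\]
The form $\nu$ annihilates $\beta_*W$ and $\beta_*\pa_y$, and $\nu(\beta_*x^{-1}T)=J$, evaluated at $(x,s,Y)$. So $\mu=-\hat g(W,x^{-1}T)$ equals $J/2$ at $x=0$. In the frame $(W,x^{-1}T,\pa_y)$ and its dual,
\[
\hat g\equiv\begin{pmatrix}0&-\mu&0\\-\mu&*&*\\0&*&-h\end{pmatrix},\qquad
G\equiv\begin{pmatrix}*&-\mu^{-1}&*\\-\mu^{-1}&0&0\\ *&0&-h^{-1}\end{pmatrix},
\]
with all entries in $\cA$. Up to a factor $\equiv1$, the volume density of $\hat g$ is $x\mu\gamma^2\,dt\,d\tau\,dh_0$. Therefore
\[
-x\mu L=\gamma^{-2}(W\gamma^2T+T\gamma^2W)+xQ_1,
\]
where $Q_1$ has coefficients in $\cA$, and its $\pa_y\pa_y$ coefficients are $\equiv\mu h^{ij}$. Now
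\[
\gamma^{-1}(W\gamma^2T+T\gamma^2W)\gamma^{-1}=2TW-2\gamma^{-1}(TW\gamma),
\]
and $TW\gamma\in x\cA$ since $\gamma\in\cB$.
\end{proof}

We can now give the full form of the main theorem.

\begin{maintheorem}
Let $g$ be a non-trapping Lorentzian scattering metric with index set $\cF$, and let $u$ be a forward solution of $\Box_gu=f\in\dCI(M)$.
\begin{enumerate}
\item On $M\setminus S_+$, the function $\rho^{-(n-2)/2}u$ is polyhomogeneous. It has index set $\cE_+$ at $C_+$ and vanishes to infinite order at the rest of the boundary.
\item On $U$, the function $r^{(n-2)/2}\beta^*u$ is polyhomogeneous. It has index sets $\cE_\scri$ at $\scri^+$ and $\cE_+$ at $s=+\infty$, and it vanishes to infinite order at $s=-\infty$.
\end{enumerate}
\end{maintheorem}

For $s\geq1$ the functions $s^{-1}$ and $s\rho$ are smooth positive multiples of $\varpi$ and $x$. So this statement implies \eqref{expansion}. The assertion for $m\equiv0$ follows from Remark~\ref{massless}.

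\section{Asymptotic expansions}

Let $\psi=\gamma\beta^*w$. It agrees with $r^{(n-2)/2}\beta^*u$ modulo $\dCI(U)$, and $\cP\psi\in\dCI(U)$. Let $\cS^{A,B}$ be the space of smooth functions on $U^\circ$ all of whose b-derivatives are $O(x^A\varpi^B)$ for $s\geq0$, and $O(x^A\varpi^N)$ for $s\leq0$ and every $N$.

By Proposition~\ref{away} and Lemma~\ref{chart}, $\psi$ satisfies the estimates of $\cS^{0,l}$ on each set $x\geq\delta_1>0$. Hence, for every cutoff $\chi(x)$ equal to $1$ near $0$,
\begin{equation}\label{cutoff}
\cP(\chi\psi)\in\cS^{A,l}\qquad\text{for all }A .
\end{equation}

\subsection{Conormal regularity}

\begin{proposition}\label{conormal}
There is $a>0$ such that $\psi\in\cS^{-a,-2a}$.
\end{proposition}

\begin{proof}
We may assume that $\psi$ is real. We use the coordinates $(t,\tau,y)$ and the density $dt\,d\tau\,dh_0$. For real $\phi$ put
\[
e(\phi)=\phi_t^2+\phi_\tau^2+x|d_y\phi|^2+\phi^2 .
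\]
By Proposition~\ref{normalform}, $-\cP\phi=\dv(\mathbf G\,d\phi)+O(x^{1/2}e(\phi)^{1/2})$, where
\[
\mathbf G(d\phi,d\phi)=2\phi_t\phi_\tau-x\,\mathbf q(d\phi,d\phi).
\]
The form $\mathbf q$ has coefficients in $\cA$ and is positive definite on $T^*S_+$. Let $Z=\pa_t+\pa_\tau$ and
\[
\cJ(\phi)=(Z\phi)\,\mathbf G\,d\phi-\tfrac12\mathbf G(d\phi,d\phi)Z+\tfrac12\phi^2Z .
\]
Its divergence is $(Z\phi)\dv(\mathbf G\,d\phi)-\frac12(Z\mathbf G)(d\phi,d\phi)+\phi Z\phi$. The coefficients of $Z\mathbf G$ are $O(x)$, so
\[
\dv\cJ(\phi)\leq C_0e(\phi)+|\cP\phi|^2 .
\]
The $\tau$ component of the current is
\[
\cJ^\tau=\phi_t^2+\tfrac12x\,\mathbf q(d_y\phi,d_y\phi)+\tfrac12\phi^2+O(x^{1/2}e(\phi)),
\]
and $\cJ^t$ is the same with $\phi_\tau$ in place of $\phi_t$. Thus $\cJ^t+\cJ^\tau$ is comparable to $e(\phi)$ for small $x$. The weight $\omega=(1+e^{-\tau})^{2N}$ satisfies $0\leq-\omega'\leq2N\omega$, so
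\begin{equation}\label{div}
\dv(\omega\cJ(\phi))\leq\omega\big((C_0+CNx^{1/2})e(\phi)+|\cP\phi|^2\big).
\end{equation}

Let $D^I$ denote products of $T$, $W$, and members of a finite spanning set of vector fields on $S_+$. These commute with $TW$. So for $|I|\leq k$ the commutator $[\cP,D^I]$ is $x$ times a b-differential operator of order at most $k+1$ with bounded coefficients. Hence
\begin{equation}\label{comm}
|[\cP,D^I]\phi|^2\leq C_k\,x\sum_{|I'|\leq k}e(D^{I'}\phi).
\end{equation}

Given $k$ and $N$, take $\phi=\chi\psi$. Choose the support of $\chi$ so small that the term $CNx^{1/2}$ in \eqref{div}, and the sum over $I$ of the factors $C_kx$ in \eqref{comm}, are at most $1$ there. Let $\theta=t+\tau$, so that
\begin{equation}\label{theta}
x=\tfrac K2e^{-\theta}(1+e^{2\tau}).
\end{equation}
Integrate over the level sets of $\theta$ to define
\[
\mathsf E(\theta)=\sum_{|I|\leq k}\int\omega\,(\cJ^t+\cJ^\tau)(D^I\phi)\,d\tau\,dh_0 .
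\]
By \eqref{theta}, $\mathsf E=0$ for $\theta\ll0$. Moreover, on the part of $\operatorname{supp}\phi$ where $\theta$ is bounded, $x$ is bounded below and $\tau$ is bounded above. There $\phi$ decays faster than any exponential as $\tau\to-\infty$, with all derivatives. So $\mathsf E$ is finite and the divergence theorem applies.

On the support we have $e^{2\tau}\leq Ce^\theta$. Thus \eqref{cutoff}, \eqref{div} and \eqref{comm} give
\[
\mathsf E'\leq C_1\mathsf E+C_{k,N}\,e^{(|l|+1)\theta},
\]
with $C_1$ independent of $k$ and $N$. Therefore $\mathsf E\leq C'_{k,N}e^{2a\theta}$, with $a>|l|$ independent of $k$ and $N$. Sobolev embedding on unit squares in $(t,\tau)$, times $S_+$, gives
\[
|D^I\phi|\leq Ce^{a\theta}\omega^{-1/2}\qquad\text{for }|I|\leq k-n .
\]
By \eqref{theta} this is $O(x^{-a}\varpi^{-2a})$ for $s\geq0$, and $O(x^{-a}\varpi^N)$ for $s\leq0$. Where $\chi\neq1$ these bounds on $\psi$ are already known. Since $k$ and $N$ were arbitrary, the proposition follows.
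\end{proof}

Increase $a$ so that none of the numbers $-a+j$, $j\in\NN$, is the real part of an exponent of $\cG$, and put $b=-2a$. Fix a cutoff $\chi(x)$ that equals $1$ near $0$ and vanishes near $\delta$, and put $\phi=\chi\psi$.

\subsection{Expansion at $\scri^+$}

\begin{proposition}\label{atscri}
For $A=-a+j$, $j\in\NN$, we have $\Pi_A^{\cE_\scri}(W)\phi\in\cS^{A,b}$.
\end{proposition}

\begin{proof}
We first note that if $F$ is smooth on $U^\circ$ and vanishes near $x=\delta$, then
\begin{equation}\label{Tinv}
TF\in\cS^{A,b},\quad A>b\quad\Longrightarrow\quad F\in\cS^{A,b}.
\end{equation}
Indeed, an integral curve of $T$ has constant $\rho$ and enters $U$ through $x=\delta$. Along it, $|TF|\leq C\rho^Ae^{N\tau}$ for $\tau\leq0$ and every $N$, while $|TF|\leq C\rho^Ae^{(A-b)\tau}$ for $\tau\geq0$. Integration in $\tau$ preserves these bounds. The same applies to each $D^IF$.

The case $j=0$ is Proposition~\ref{conormal}. Suppose the claim holds for $A$. Then, modulo $\cS^{A,b}$, $\phi$ is a finite sum of terms $x^z(\log x)^kc_{zk}(s,y)$, with $(z,k)\in\cE_\scri$ and $c_{zk}\in\cS^{0,b}$. Since $\cG+\cE_\scri=\cG$, the function $xQ\phi$ has such an expansion with index set $\cG+1$, modulo $\cS^{A+1,b}$. By \eqref{cutoff}, so does $2TW\phi=\cP\phi-xQ\phi$. Apply $\Pi^{\cG+1}_{A+1}(W)$ and use \eqref{Tinv} to get
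\[
W\,\Pi_{A+1}^{\cG+1}(W)\phi\in\cS^{A+1,b}.
\]
If $A+1>0$, the operator on the left is $\Pi^{\cE_\scri}_{A+1}(W)$. If $A+1<0$, it is $W$, and integration from $x=\delta$ gives $\phi\in\cS^{A+1,b}$. In both cases the claim holds for $A+1$.
\end{proof}

\subsection{Expansion at $C_+$}
We first make the rough expansion pointwise, at the cost of negative powers of $v$.

\begin{lemma}\label{tempered}
The coefficients $a_{zk}$ in \eqref{roughexp} are smooth off $S_+$, and each of their derivatives is $O(|v|^{-j})$ for some $j$. Each b-derivative of the remainder in \eqref{roughexp} is $O(\rho^N|v|^{-j})$ for some $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{chart} and Proposition~\ref{conormal}, a b-derivative of $w$ on $M$ of order $k$ is $O(x^{-k}\rho^b)$ near $S_+$. Since $|V|\leq Cx^\epsilon$, it is $O(|v|^{-k/\epsilon}\rho^b)$. Together with Proposition~\ref{away}, this shows that for each $k$ we have $v^jw\in\Hb^{k,b-1}(M)$ for all large integers $j$.

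The same is then true of $w_N=\Pi_N^{\cE_+}(\rho\pa_\rho)w$. By Lemma~\ref{rough}, we also have $v^jw_N\in\Hb^{-k_N,N}$ for some $k_N$ independent of $j$. By interpolation, for each $k$ we get $v^jw_N\in\Hb^{k,N-1}$ for large $j$.

Now $v^j$ commutes with $\rho\pa_\rho$. So $v^jw$ has an expansion with index set $\cE_+$, with coefficients in $H^k(X)$ and remainder in $\Hb^{k,N-2}$. By uniqueness its coefficients are those of \eqref{roughexp} multiplied by $v^j$. As $k$ and $N$ are arbitrary, Sobolev embedding finishes the proof.
\end{proof}

This lemma and Proposition~\ref{away} prove part (1) of Theorem~\ref{main}. They also prove part (2) away from $x=0$, by substitution, because $\cE_++\cF=\cE_+$. For the rest of this section we work in $s\geq1$, with coordinates $(x,\varpi,y)$.

\begin{proposition}\label{atplus}
For every $N$, the function $F=\Pi_N^{\cE_+}(\varpi\pa_\varpi)\phi$ lies in $\cS^{-1,N-2}$.
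\end{proposition}

\begin{proof}
We first show that, for some $j\geq a$ depending on $N$,
\begin{equation}\label{lossy}
|F|\leq Cx^{-j}\varpi^N .
\end{equation}
Where $x\leq\varpi^{\epsilon/2}$, or where $\varpi$ is bounded below, this follows from $F\in\cS^{-a,b}$.

Suppose then that $x\geq\varpi^{\epsilon/2}$ and that $\varpi$ is small. Let $(V_0,Y_0)$ be the restriction of $(V,Y)$ to $\varpi=0$. Then $V_0\geq x/4$, and $(V,Y)-(V_0,Y_0)=O(\varpi^\epsilon)$ in local coordinates. So the segment joining the two points lies in $v\geq x/8$.

Substitute $\beta$ in \eqref{roughexp}, and expand each $a_{zk}$ to high order about $(V_0,Y_0)$ by Taylor's formula. Then insert $\rho=x\varpi$ and the expansions of $V$, $Y$ and $\gamma$ at $\varpi=0$. This expresses $\phi$ as a finite sum of terms
\[
\varpi^z(\log\varpi)^kc_{zk}(x,y),\qquad (z,k)\in\cE_++\cF=\cE_+,
\]
plus a remainder. By Lemma~\ref{tempered}, each $c_{zk}$ is bounded by a power of $x^{-1}$, and each b-derivative of the remainder is bounded by $\varpi^N$ times a power of $x^{-1}$. The operator $\Pi_N^{\cE_+}(\varpi\pa_\varpi)$ annihilates the terms with $\Re z\leq N$. This proves \eqref{lossy}.

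We now remove the loss. On unit squares in $(\log x,\log\varpi)$, times $S_+$, interpolate between the $C^0$ bound \eqref{lossy} and the $C^k$ bounds given by $F\in\cS^{-a,b}$, with $k$ large. This gives $F\in\cS^{-j,N-1}$. Since $W$ commutes with $\varpi\pa_\varpi$, Proposition~\ref{atscri} then yields
\[
\Pi_A^{\cE_\scri}(W)F\in\cS^{A,b}\cap\cS^{-j,N-1}
\]
for arbitrarily large $A$. Take a geometric mean of the two bounds, with a small weight on the first, and then take $A$ large. The result is
\[
\Pi_A^{\cE_\scri}(W)F\in\cS^{-1,N-2}.
\]
On functions vanishing near $x=\delta$, a factor $W-z$ has the inverse
\[
H\mapsto-x^z\int_x^\delta (x')^{-z}H\,\frac{dx'}{x'}.
\]
This map preserves $\cS^{-1,N-2}$ when $\Re z\geq0$. Removing the factors one at a time gives the claim.
\end{proof}

In Propositions~\ref{atscri} and \ref{atplus}, the weight at the other face does not depend on the order of the expansion. By Proposition~\ref{MM}, $\phi$ is therefore polyhomogeneous in $s\geq1$, with index sets $(\cE_\scri,\cE_+)$. In $s\leq2$, Proposition~\ref{atscri} already gives the expansion at $\scri^+$, with rapid decay as $s\to-\infty$. This completes the proof of Theorem~\ref{main}.

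\appendix
\section{Log terms that cannot be removed}

In this appendix we prove Theorem~\ref{sharp}.

\subsection{The metric}
Let $M$ be the radial compactification of $\RR^n_q$, $n\geq4$, and let $g_0=dq_0^2-\sum_{j\geq1}dq_j^2$. Choose $\rho$ smooth and positive on $\RR^n$ and homogeneous of degree $-1$ for $|q|\geq1$. We require that $\rho=(q_0+q_{n-1})^{-1}$ near the point $y_*\in S_+$ in the direction $(1,0,\dots,0,1)$. Put $v=\rho^2g_0(q,q)$. Near $y_*$ put $y_j=\rho q_j$ for $1\leq j\leq n-2$. There
\[
\rho^2g_0=v\frac{d\rho^2}{\rho^2}-dv\,\frac{d\rho}\rho-|dy|^2 .
\]
Let $\chi_*\in\mathcal C^\infty(M)$ be supported in this neighborhood and equal to $1$ near $y_*$. For a small constant $m\neq0$ let $\sigma(v)=m(e^v-1)$, and define
\[
\hat g=\rho^2g_0-m\rho\frac{d\rho^2}{\rho^2}-\chi_*\big((dy_2-\sigma(v)\,dy_1)^2-dy_2^2\big).
\]
Then $g=\rho^{-2}\hat g$ is a smooth Lorentzian scattering metric of constant mass $m$. It belongs to the class treated in \cite{BVW2}.

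For small $m$ this metric is non-trapping. Indeed, the rescaled Hamilton field on ${}^{\rm b}S^*M$ depends smoothly on $m$, and for every $m$ it vanishes on the sets $\{\pm dv\}$ over $S_\pm$. For $m=0$ these sets are normally nondegenerate sinks and sources \cite[Section 4]{BVW2}. A quadratic Lyapunov function for $m=0$ thus remains one for small $m$, on fixed neighborhoods. For $m=0$, the part of the characteristic set outside the source neighborhoods is compact and flows into the sink neighborhoods in bounded time. This persists for small $m$, and the same holds for the reversed flow.

Put $\hat s=v/\rho+m\log\rho$. By Remark~\ref{massless}, $(\hat s,y)$ are local coordinates on the interior of $\scri^+$. Let $\mathfrak p$ be the point $\hat s=\frac12$, $y=0$. Where $\chi_*=1$,
\[
\hat g=-d\hat s\,d\rho-dy_1^2-(dy_2-\sigma\,dy_1)^2-\sum_{j\geq3}dy_j^2 .
\]
In the coordinates $(\rho,\hat s,y)$ this metric has constant determinant, and $\Box_{\hat g}$ annihilates functions of $\rho$. Hence
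\[
-L=4\pa_{\hat s}\pa_\rho+\Delta,\qquad\Delta=(\pa_{y_1}+\sigma\pa_{y_2})^2+\sum_{j\geq2}\pa_{y_j}^2,
\]
where $\sigma$ is evaluated at $v=\rho\hat s-m\rho\log\rho$.

\subsection{Some forward solutions}
Let $\Theta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define
\[
B(\rho)=\int_0^\rho\int_\RR\Theta'(s')\,\sigma(\rho's'-m\rho'\log\rho')\,ds'\,d\rho' .
\]
Expanding $\sigma$ shows that $B(\rho)\sim\rho\,\mathrm B(\rho,\rho\log\rho)$ for a formal power series $\mathrm B$. The terms with the most logarithms are given by
\begin{equation}\label{B}
\zeta\,\mathrm B(0,\zeta)=\int_0^\zeta\sigma(-m\zeta')\,d\zeta'=1-m\zeta-e^{-m\zeta}.
\end{equation}

\begin{lemma}\label{solutions}
Each of the functions $\rho^p$, $p\in\NN$, and $B(\rho)$ agrees near $\mathfrak p$, up to $O(\rho^\infty)$, with $\rho^{-(n-2)/2}u$ for some forward solution $u$ with $\Box_gu\in\dCI(M)$.
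\end{lemma}

\begin{proof}
Let $w_0(\hat s,y)$ be smooth and supported where $\hat s\geq-1$ and $|y|$ is small. Put
\[
w_{j+1}=-\frac14\int_0^\rho\int_{-\infty}^{\hat s}\Delta w_j .
\]
For bounded $\hat s$, all b-derivatives of $w_j$ are $O(\rho^j)$. So an asymptotic sum $w^\sharp\sim\sum w_j$ satisfies $Lw^\sharp=O(\rho^\infty)$ there, with all derivatives.

Suppose $w_0=\Theta^{(p)}(\hat s)y_1^{2p}$ near $y=0$. Near $\mathfrak p$ only $w_p$ is then nonzero, and it is a nonzero constant times $\rho^p$. Suppose instead that $w_0=\Theta'(\hat s)y_1y_2$ near $y=0$. Near $\mathfrak p$ only $w_1$ is then nonzero, and it equals $-\frac12B(\rho)$. It remains to realize $w^\sharp$ near $\mathfrak p$ by a forward solution.

Cut $w^\sharp$ off to small $\rho$, and by a function of $\hat s$ that is $1$ for $\hat s\leq3$ and $0$ for $\hat s\geq4$. Put $u^\sharp=\rho^{(n-2)/2}w^\sharp$ and
\[
f=(1-\Theta(\hat s-3))\,\Box_gu^\sharp\in\dCI(M).
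\]
The form $dq_0$ is uniformly timelike, and the Cartesian components of $g$ have gradients of size $O((1+|q|)^{-1})$. So $\Box_gu=f$ has a solution that vanishes for $q_0<0$, and by Gronwall's inequality its energy grows at most polynomially. This is a forward solution.

By \eqref{G} and \eqref{mass}, near $S_+$ and for bounded $\hat s$ we have $G(d\hat s,d\hat s)=O(\log^2\rho)$ and $G(d\hat s,d\rho)\to-2$ as $\rho\to0$. Hence the hypersurface $\hat s-\rho^{1/2}=1$ is spacelike near $S_+$. It is a graph over $(0,\rho_0)\times S_+$. For large $q_*$ it divides $\{q_0>q_*\}$ into two parts, and future-directed causal curves cross it only toward larger values of $\hat s-\rho^{1/2}$.

Choose the cutoff in $\rho$ so that $u^\sharp$ is supported in $q_0>q_*$. Then $u-u^\sharp$ vanishes for $q_0\leq q_*$, and $\Box_g(u-u^\sharp)$ is supported in $2\leq\hat s\leq4$, on the future side. So $u=u^\sharp$ on the past side, and in particular near $\mathfrak p$.
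\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
Write $\rho$ for $\rho(\Gamma(\lambda))$. By Lemma~\ref{solutions}, the functions $\Omega\rho^p$, $p\in\NN$, and $\Omega B(\rho)$ have expansions with index set $E$. By \eqref{B}, the leading term of $\Omega B(\rho)$ is $-\frac{m^2}2\lambda^2\log\lambda$. Hence $(2,1)\in E$.

Suppose that $(\ell,\ell-1)\notin E$ for all $\ell\geq\ell_0$. Put $\zeta=\lambda\log\lambda$ and $\Lambda=1/\log\lambda$, so that
\[
\lambda^\ell(\log\lambda)^\alpha=\zeta^\ell\Lambda^{\ell-\alpha}.
\]
We identify expansions with elements of $\CC[\Lambda,\Lambda^{-1}][[\zeta]]$. In this ring $\Omega$ is a unit. So $\rho$ also has an expansion, and it equals $\Lambda\zeta$ modulo $\zeta^2$. The subring $R=\CC[\Lambda][[\zeta]]$ is a power series ring over a principal ideal domain, so it has unique factorization. The element $\Lambda$ is prime in $R$.

By our assumption there is $d_0$ such that every series with index set $E$ has two properties:
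\begin{enumerate}
\item[(a)] it lies in $\Lambda^{-d_0}R$;
\item[(b)] for each $j\leq1$, its coefficient of $\Lambda^j$ is a polynomial in $\zeta$ of degree less than $\ell_0$.
\end{enumerate}

By (a), $\rho=\Omega\rho/\Omega$ lies in the fraction field of $R$. Also by (a), every power of its reduced denominator divides $\Lambda^{d_0}\Omega$. Hence $\rho\in R$.

Write $\Omega=\Lambda^{-d}\Omega_0$, with $\Omega_0\in R$ not divisible by $\Lambda$. Here $d\geq0$, because $\Omega$ has constant term $1$. The series $\Omega\rho^{\ell_0}$ is divisible by $\zeta^{\ell_0}$, so by (b) it lies in $\Lambda^2R$. Since $\Lambda$ is prime, it divides $\rho$. Thus
\[
\rho=\Lambda\zeta A,\qquad \rho\log\rho=\zeta A\,(1+\Lambda\log A),\qquad A\in1+\zeta R .
\]
Modulo $\Lambda$, both $\rho/\Lambda$ and $\rho\log\rho$ reduce to one series $\varphi=\zeta+O(\zeta^2)\in\CC[[\zeta]]$. Let $\bar\Omega\neq0$ be the reduction of $\Omega_0$.

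The coefficient of $\Lambda^{-d}$ in $\Omega$ is $\bar\Omega$. By \eqref{B}, the coefficients of $\Lambda^{1-d}$ in $\Omega\rho$ and in $\Omega B(\rho)$ are
\[
\bar\Omega\,\varphi\qquad\text{and}\qquad\bar\Omega\,(1-m\varphi-e^{-m\varphi}).
\]
All three are polynomials in $\zeta$, by (b). So $\varphi$ and $e^{-m\varphi}$ are rational functions. But $\varphi$ is nonconstant, so it has a pole on the Riemann sphere, and there $e^{-m\varphi}$ has an essential singularity. This contradiction proves the theorem. \qed

\end{document}
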